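\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\zp}{\mathbb Z/p\mathbb Z}

\title[Sets with doubling below $19/9$ modulo any prime]{Sets with doubling below $19/9$ modulo any prime lie in short arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be any prime and let $S$ be a nonempty subset of $\zp$ with $2S\ne\zp$. We show that if $|2S|\le(2+\frac19)|S|-4$ and $2|2S|-2|S|+3\le p$, then $S$ lies in an arithmetic progression with $|2S|-|S|+1$ terms. The second condition cannot be weakened. Under that condition the conclusion was known with $\frac19$ replaced by $10^{-4}$ (Serra and Z\'emor, for $p>2^{94}$) and by $10^{-2}$ (Grynkiewicz). Our result extends to sums of two different sets.
\end{abstract}

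\maketitle

\section{Introduction}

By Freiman's $(3k-4)$ Theorem \cite{fre}, a finite set $S$ of integers with $|2S|\le 3|S|-4$ lies in an arithmetic progression with $|2S|-|S|+1$ terms. Freiman obtained the same conclusion in $\zp$, $p$ prime, when $|2S|\le 2.4|S|-3$ and $|S|<p/35$. R{\o}dseth \cite{rod} relaxed the second condition to $|S|<p/10.7$. For much sparser sets the constant $2.4$ has been raised by Candela, Serra and Spiegel \cite{css}, Lev and Shkredov \cite{lsh} and Lev and Serra \cite{lse}, and Green and Ruzsa \cite{gr} reached the value $3$. The statement expected for sets of all sizes is the following.

\begin{conj}[\cite{sz}, in the form given in \cite{cgg}]\label{conj}
Let $S\subset\zp$ be nonempty with $2S\ne\zp$, and put $m=|2S|-2|S|$. If
$$m\le\min\{|S|-4,\ p-|2S|-4\},$$
then $S$ lies in an arithmetic progression with $|S|+m+1$ terms.
\end{conj}

Serra and Z\'emor \cite{sz} stated this with $m\le p-|2S|-3$, and showed by means of the set $\{0\}\cup\{m+3,\dots,(p+1)/2\}$ that this bound cannot be relaxed. The change by one unit excludes an example from \cite{css} with $m=|S|-4=p-|2S|-3$. Under their optimal bound, Serra and Z\'emor proved the conclusion for $|2S|<(2+10^{-4})|S|$, $m\le|S|-4$ and $p>2^{94}$. The best later result of this kind is due to Grynkiewicz. For a single set it reads as follows.

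\begin{theorem}[Grynkiewicz \cite{g24}]\label{thm:g}
Let $S\subset\zp$ be nonempty with $2S\ne\zp$, and put $m=|2S|-2|S|$. If $|2S|\le2.01|S|-3$ and $m\le p-|2S|-3$, then $S$ lies in an arithmetic progression with $|S|+m+1$ terms.
\end{theorem}

Larger constants are known when $2S$ is required to miss more elements: $2.0527$ if $p-|2S|\ge9(m+3)$ \cite{g24}, and $2.1368$ if $|2S|\le3p/4$, by Candela, Gonz\'alez-S\'anchez and Grynkiewicz \cite{cgg}. We keep the optimal bound and prove:

\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $S\subset\zp$ be nonempty with $2S\ne\zp$. Suppose that
\begin{itemize}
\item[(i)] $|2S|\le(2+\frac19)|S|-4$,
\item[(ii)] $m=|2S|-2|S|$ satisfies $m\le p-|2S|-3$.
\end{itemize}
Then $S$ lies in an arithmetic progression with $|S|+m+1$ terms, and $2S$ contains a progression of the same difference with $2|S|-1$ terms.
\end{theorem}

We deduce this from a statement about three sets. For $d\ne0$, let $\ell_d(X)$ be the number of terms of the shortest progression of difference $d$ containing $X$. As in \cite{bdm,g24}, a \emph{trio} is a triple $(A,B,C)$ of nonempty subsets of $\zp$ with $0\notin A+B+C$. Its \emph{deficiency} is
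$$m=p-|A|-|B|-|C|,$$
and $m\ge-1$ by the Cauchy--Davenport Theorem. We call the trio \emph{covered} if there is $d\ne0$ such that $\ell_d(Z)\le|Z|+m+1$ for each of its members $Z$.

\begin{theorem}\label{thm:trio}
A trio of deficiency $m$ is covered if $p\ge20m+63$ and each of its members $Z$ satisfies
$$m+3\le|Z|\le p-11(m+3).$$
\end{theorem}

Given $A$ and $B$ with $|A+B|=|A|+|B|+m<p$, take for $C$ the complement of $-(A+B)$. The hypotheses of Theorem~\ref{thm:trio} then hold as soon as
$$|A|,|B|\ge9m+30\qquad\text{and}\qquad|A+B|\le p-m-3.$$
This contains the versions for two summands of both results quoted from \cite{g24}, and the case $A=B=S$ gives Theorem~\ref{thm:main}. If $|2S|\le3p/4$, the same substitution in Theorem~\ref{thm:trio} allows $\frac17$ in place of $\frac19$ in (i). We do not prove Conjecture~\ref{conj}, which asks for the constant $1$.

We take from \cite{sz} and \cite{g24} the plan of bounding the multiples of a small set by Pl\"unnecke's inequality, and of comparing the bound with the growth forced by Freiman's exponential sum argument. The new point is that Pl\"unnecke's inequality, combined with K\"onig's matching theorem, turns a trio $(A,B,C)$ into another trio $(X,Y,2C)$ with $p-|X|-|Y|=2(p-|A|-|B|)$. There is no error term, and the operation can be repeated. We alternate it with a transfer of elements between two members of the trio, until the deficiency falls below its initial value.

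Section 2 contains the two combinatorial tools. Section 3 treats the situations in which a sum can be lifted to the integers. Theorem~\ref{thm:trio} is proved in Section 4.

\section{Atoms and doubles}

We need one fact from Hamidoune's isoperimetric method \cite{ham}. A set $C\subset\zp$ is \emph{$2$-separable} if some $H$ satisfies $|H|\ge2$ and $|C+H|\le p-2$. The least value of $|C+H|-|H|$ over these sets is denoted by $\kappa_2(C)$, and a smallest set $H$ attaining it is a \emph{$2$-atom} of $C$.

\begin{lemma}[\cite{hsz}; see also \cite{sz}]\label{lem:atom}
If $C\subset\zp$ is $2$-separable, $|C|\ge3$ and $\kappa_2(C)\le|C|+m$, then a $2$-atom of $C$ has at most $m+3$ elements.
\end{lemma}

It provides a translation that moves few elements out of $C$.

\begin{lemma}\label{lem:step}
Let $(A,B,C)$ be a trio of deficiency $m$ with $|A|,|B|\ge2$ and $|C|\ge2(m+3)$. There is $z\ne0$ such that
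$$|(C+z)\setminus C|\le\frac{4|C|+18(m+3)}{25}+1.$$
\end{lemma}

\begin{proof}
Since $|A+C|\le p-|B|=|A|+|C|+m$, Lemma~\ref{lem:atom} applies. Let $H$ be a $2$-atom of $C$, and put $h=|H|$ and $u=h+m$. Then $h\le m+3$ and $|C+H|\le|C|+u$. Let $t$ be the minimum of $|(C+z)\setminus C|$ over $z\ne0$. Clearly $t\le u$, which is enough when $h=2$.

Let $h\ge3$. For $y\in C+H$ let $n(y)$ be the number of $z\in H$ with $y\in C+z$. Summing over $y\in C+H$, we have
$$\sum n(y)=h|C|,\qquad\sum(h-n(y))\le hu,\qquad\sum n(y)(h-n(y))\ge h(h-1)t.$$
The inequality $(5n-3h)^2\ge0$ can be written $25n(h-n)\le4hn+9h(h-n)$. Hence $(h-1)t\le h(4|C|+9u)/25$. Adding $t\le u$ gives
$$t\le\frac{4|C|+9u}{25}+\frac uh.$$
Put $j=m+3-h\ge0$. Then $u=2(m+3)-(j+3)$ and $u/h\le2+j/3$. The lemma follows because $2+j/3-9(j+3)/25\le1$.
\end{proof}

Replacing $A$ and $C$ by $A+c$ and $C-c$, we can always arrange that $0\in C$. The next lemma is the main tool of the paper.

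\begin{lemma}\label{lem:double}
Let $(A,B,C)$ be a trio of deficiency $m$ with $0\in C$. Put
$$s=p-|A|-|B|=|C|+m$$
and suppose that $|A|,|B|>s$. There are $X\subset A$ and $Y\subset B$ such that $(X,Y,2C)$ is a trio and $|A\setminus X|+|B\setminus Y|=s$.
\end{lemma}

\begin{proof}
Join $a\in A$ to $b\in B$ when $a+b\in-2C$. By K\"onig's theorem it is enough to show that every matching in this bipartite graph has at most $s$ edges. Indeed, some set of exactly $s$ vertices then meets all edges, and we take for $X$ and $Y$ the remaining vertices.

Suppose that $A_0\subset A$ is matched to $B_0\subset B$, with $|A_0|=|B_0|=k\ge1$. Let
$$\Omega=\{(a,v,w):\ a\in A_0,\ w\in-B_0,\ v-a\in C,\ w-v\in C\}.$$
For such a triple, $v\notin-B$ because $v\in A+C$, and $v\notin A$ because $v+C$ meets $-B$. The sets $A$ and $-B$ are disjoint since $0\in C$. Thus $v$ takes at most $s$ values, and it remains to show that it takes at least $k$. This is the two-step case of Pl\"unnecke's inequality for commutative graphs \cite{ruz}. We include a short proof by entropy, in the spirit of \cite{ruzent,nnz}.

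The matching gives a probability distribution on $\Omega$ for which $a$ is uniform on $A_0$ and $w$ is uniform on $-B_0$. Among all such distributions take the one of largest entropy, which is unique by strict concavity. Making $a$ and $w$ conditionally independent given $v$ yields another such distribution, so
\begin{equation}\label{eq:ent}
\mathbf H(a,v,w)\ge\mathbf H(a,v)+\mathbf H(v,w)-\mathbf H(v).
\end{equation}
Put $v'=a+w-v$. The map $(a,v,w)\mapsto(a,v',w)$ permutes $\Omega$, and by uniqueness it preserves the distribution. Submodularity of entropy therefore gives
$$\mathbf H(a,v,w)=\mathbf H(a,v,v')\le\mathbf H(a,v)+\mathbf H(a,v')-\mathbf H(a)=2\mathbf H(a,v)-\log k.$$
In the same way $\mathbf H(a,v,w)\le2\mathbf H(v,w)-\log k$. Comparing the average of these two bounds with \eqref{eq:ent}, we get $\mathbf H(v)\ge\log k$.
\end{proof}

We call $(X,Y,2C)$ a \emph{double} of $(A,B,C)$. It satisfies
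\begin{equation}\label{eq:double}
|X|\ge|A|-s,\quad|Y|\ge|B|-s,\quad p-|X|-|Y|=2s,\quad m'=2s-|2C|,
\end{equation}
where $m'$ is its deficiency.

\section{The rectifiable case}

We use the following form of the $(3k-4)$ Theorem. It combines work of Freiman, Lev and Smeliansky \cite{ls}, Stanchescu, and Bardaji and Grynkiewicz \cite{bg}; see \cite[Theorem 7.1]{gbook} or \cite[Theorem 1.1]{g24}.

\begin{theorem}\label{thm:z}
Let $X,Y$ be finite nonempty sets of integers with $|X+Y|\le|X|+|Y|+\mu$, where $|X|\ge\mu+4$ and $|Y|\ge\mu+3$. There is $g\ge1$ such that $X$ and $Y$ lie in progressions of difference $g$ with $|X|+\mu+1$ and $|Y|+\mu+1$ terms, and $X+Y$ contains a progression of difference $g$ with $|X|+|Y|-1$ terms.
\end{theorem}

For $X,Y\subset\zp$, say that $X+Y$ is \emph{rectifiable} if $\ell_d(X)+\ell_d(Y)\le p+1$ for some $d\ne0$. Numbering the terms of the two progressions then identifies $X$ and $Y$ with sets of integers whose sum lies in $[0,p-1]$, and so has $|X+Y|$ elements. Hence Theorem~\ref{thm:z} holds for rectifiable sums, with progressions of difference $gd\ne0$. If $\ell_d(Y)\le2|Y|-2$, the lift of $Y$ contains two consecutive integers, so $g=1$ and the difference is still $d$.

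\begin{lemma}\label{lem:rect}
Let $(A,B,C)$ be a trio of deficiency $m$.
\begin{itemize}
\item[(a)] If $A+B$ is rectifiable, $|A|\ge m+4$ and $|B|\ge m+3$, then the trio is covered.
\item[(b)] If the trio is covered and $|C|\ge m+1$, then $A+B$ is rectifiable.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply Theorem~\ref{thm:z} to $A+B$ with $\mu=m$. The set $-C$ misses a progression with $|A|+|B|-1$ terms, whose complement is a progression with $|C|+m+1$ terms. For (b), note that $\ell_d(A)+\ell_d(B)\le|A|+|B|+2m+2=p-|C|+m+2$.
\end{proof}

The next lemma lets us return from a double to the original trio.

\begin{lemma}\label{lem:back}
Let $(A,B,C)$, $m$ and $s$ be as in Lemma~\ref{lem:double}, with $|C|\ge m+3$ and $|A|,|B|\ge s+m+4$. Let $(X,Y,2C)$ be a double. If $X+C$ and $Y+C$ are both rectifiable, then $(A,B,C)$ is covered.
\end{lemma}

\begin{proof}
The sets $X+C$ and $-(Y+C)$ are disjoint, so
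$$|X+C|+|Y+C|\le p=|X|+|Y|+2s.$$
By symmetry we may assume $|X+C|\le|X|+s=|X|+|C|+m$. Since $|X|\ge m+4$, Theorem~\ref{thm:z} gives $d$ such that $\ell_d(C)\le s+1$ and $X+C$ contains a progression of difference $d$ with $|X|+|C|-1>s$ terms. This progression misses $-B$, so $\ell_d(B)<p-s$. Thus $B+C$ is rectifiable and Lemma~\ref{lem:rect}(a) applies.
\end{proof}

Finally we consider the case where only a large part of $C$ is known to be rectifiable. The argument, which passes to the complement of $2C$, is that of \cite{cgg}.

\begin{lemma}\label{lem:part}
Let $E\subset C\subset\zp$ with $|C|\le p/4$. Suppose that $E+E$ is rectifiable and $|2C|\le3|E|-4$. Then $X+C$ is rectifiable for every nonempty $X$ with $X+2C\ne\zp$.
\end{lemma}

\begin{proof}
Put $n=|E|$. By Theorem~\ref{thm:z} there is $d$ such that $\ell_d(E)\le2n-3$ and $2E$ contains a progression $P$ of difference $d$ with $2n-1$ terms. Let $Z$ be the complement of $-2C$. Then $|Z|\ge n+4$ and $\ell_d(Z)\le p-2n+1$, so $Z+E$ is rectifiable with difference $d$. As $Z+E$ misses $-C$,
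$$|Z+E|\le p-|C|=|Z|+|2C|-|C|\le|Z|+n+(n-4).$$
By Theorem~\ref{thm:z} and the remark after it, $Z+E$ contains a progression of difference $d$ with $|Z|+n-1$ terms. Hence $\ell_d(C)\le|2C|-n+1\le2n-3$.

If $y\notin X+2C$, then $X$ misses $y-P$. So $\ell_d(X)\le p-2n+1$, and $X+C$ is rectifiable.
\end{proof}

\section{The general case}

\subsection{Overview}
Suppose that Theorem~\ref{thm:trio} fails for the prime $p$. Let $m_0$ be the least deficiency of a counterexample, and put $N=m_0+3$. Vosper's Theorem \cite{vos} says that a trio of deficiency $-1$ whose members have at least two elements is covered. Hence
$$N\ge3,\qquad p\ge20N+3.$$
Call a trio of deficiency $m$ \emph{bad} if it is not covered and each member $Z$ satisfies
$$m+3\le|Z|\le p-11\min\{m+3,N\}.$$
A bad trio with $m<m_0$ would be a counterexample to the theorem. Therefore every bad trio satisfies
\begin{equation}\label{eq:bad}
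m+3\ge N\qquad\text{and}\qquad|Z|\le p-11N\ \text{ for each member }Z.
\end{equation}

In Subsection~\ref{sub:size} we show that doubling a member of a bad trio multiplies its size by a factor well above $2$. By \eqref{eq:double}, this lowers the deficiency unless that member is small. In Subsection~\ref{sub:large} we use this to exclude bad trios with no small member, even when $m+3$ is as large as $1.2N$. In Subsection~\ref{sub:small} we show that at most two doublings take a minimal counterexample into this excluded range.

\subsection{Size of $2C$}\label{sub:size}

\begin{lemma}\label{lem:grow}
Let $(A,B,C)$ be a bad trio of deficiency $m$ with $0\in C$. Put $s=|C|+m$ and $\sigma=s/N$, and suppose that
\begin{equation}\label{eq:room}
s\le5N\qquad\text{and}\qquad|A|,|B|\ge s+m+4.
\end{equation}
Let $(X,Y,2C)$ be a double, of deficiency $m'$. Then:
\begin{itemize}
\item[(a)] $|2C|\ge\max\{3-\frac3{22}\sigma,\ 2.934-0.11\sigma\}\,|C|-3$;
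\item[(b)] $|X|,|Y|\ge\max\{m+4,\ 11N-2s\}$;
\item[(c)] if $|X|,|Y|,|2C|\ge m'+3$, then $(X,Y,2C)$ is bad.
\end{itemize}
Moreover, \eqref{eq:room} holds whenever $2s+m+3<11N$.
\end{lemma}

\begin{proof}
Put $u=|A|+s=p-|B|$ and $v=|B|+s=p-|A|$. By \eqref{eq:bad} we have $u,v\ge11N$ and $m+3\ge N$. Together with \eqref{eq:double}, this gives (b) and the last assertion.

For (a), write $\widehat Z(\xi)=\sum_{z\in Z}e^{2\pi i\xi z/p}$. Since $0\notin A+B+C$, we have $\sum_\xi\widehat A(\xi)\widehat B(\xi)\widehat C(\xi)=0$. The Cauchy--Schwarz inequality and Parseval's identity give
$$|A||B||C|\le\sqrt{|A|(p-|A|)\,|B|(p-|B|)}\ \max_{\xi\ne0}|\widehat C(\xi)|.$$
So $|\widehat C(\xi)|\ge\theta|C|$ for some $\xi\ne0$, where
$$\theta=\sqrt{(1-s/u)(1-s/v)}.$$
Freiman's lemma \cite[Lemma 19.1]{gbook} states that if $k$ points of the unit circle have a sum of modulus at least $\theta k$, then some open half circle contains at least $(1+\theta)k/2$ of them. Thus there is $E\subset C$ with $|E|\ge(1+\theta)|C|/2$ that lies in a progression with $(p+1)/2$ terms. In particular $E+E$ is rectifiable.

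We have $|C|=s-m\le4N+3\le p/4$. If $|2C|\le3|E|-4$, Lemmas~\ref{lem:part} and~\ref{lem:back} would show that $(A,B,C)$ is covered. Hence
$$|2C|\ge3|E|-3\ge\tfrac32(1+\theta)|C|-3.$$

From $u,v\ge11N$ we get $\theta\ge1-\sigma/11$. This is the first bound in (a), and it implies the second when $\sigma\le2$. Let $2\le\sigma\le5$. We also have $u+v=p+s\ge20N+s$. Since $\log(1-s/u)$ is increasing and concave in $u$, these constraints make $\theta$ smallest when $\{u,v\}=\{11N,9N+s\}$. Therefore
$$\tfrac32(1+\theta)\ge f(\sigma):=\frac32\left(1+\sqrt{\frac{9(11-\sigma)}{11(9+\sigma)}}\,\right).$$
The second derivative of $f$ has the sign of $6-\sigma$, so on $[2,5]$ the function $f$ lies above its tangent at $4$. As $f(4)=2.4956\ldots$ and $f'(4)=-0.1094\ldots$, we obtain $f(\sigma)\ge2.494-0.11(\sigma-4)$ on this interval. This proves (a).

For (c), the sets $X\subset A$ and $Y\subset B$ have at most $p-11N$ elements, and
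$$p-|2C|=p-2s+m'\ge10N+m'+3\ge11\min\{m'+3,N\}.$$
If $(X,Y,2C)$ were covered, then $X+2C$ and $Y+2C$ would be rectifiable by Lemma~\ref{lem:rect}(b). Since $C\subset2C$, so would $X+C$ and $Y+C$. By Lemma~\ref{lem:back}, the trio $(A,B,C)$ would then be covered.
\end{proof}

\subsection{Trios whose smallest member is large}\label{sub:large}

\begin{lemma}\label{lem:large}
There is no bad trio of deficiency $m$ with $m+3\le1.2N$ whose members all have at least $2.2N$ elements.
\end{lemma}

\begin{proof}
Suppose that there is one. Choose it with $m$ minimal and, subject to this, with its smallest member as small as possible. Label it $(A,B,C)$ so that $|C|\le|A|\le|B|$, and assume $0\in C$. Put $R=m+3$, $s=|C|+m$ and $\sigma=s/N$.

\smallskip
\emph{Case 1: \eqref{eq:room} holds.} Let $(X,Y,2C)$ be a double, of deficiency $m'$. By \eqref{eq:double} and Lemma~\ref{lem:grow}(a),
$$m'+3\le2R-D,\qquad\text{where }D=(0.934-0.11\sigma)|C|.$$
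If $\sigma\le3.4$, then $D\ge0.56\cdot2.2N=1.232N$. If $3.4\le\sigma\le5$, we use $|C|\ge s-R$ to get
$$D\ge(0.934-0.11\sigma)(\sigma-1.2)N.$$
The coefficient of $N$ is a concave function of $\sigma$. Its values at $3.4$, $4.4$ and $5$ are $1.232$, $1.44$ and $1.4592$. In all cases $D>R$, so $m'<m$, and the double is bad by Lemma~\ref{lem:grow}(b) and (c).

If $\sigma\ge4.4$, then $m'+3\le2.4N-1.44N<N$, contrary to \eqref{eq:bad}. If $\sigma<4.4$, then $|X|,|Y|\ge11N-2s\ge2.2N$ and $|2C|\ge2.2N$, contrary to the minimality of $m$.

\smallskip
\emph{Case 2: \eqref{eq:room} fails.} By the last assertion of Lemma~\ref{lem:grow} we have $2s+R\ge11N$. Hence $s\ge4.9N$ and $|C|=s-R+3\ge3.7N+3$. Take $z$ from Lemma~\ref{lem:step} and put $t=|(C+z)\setminus C|$. Then
$$1\le t\le0.16|C|+0.72R+1\le0.16s+0.672N+1.48.$$
We claim that
\begin{equation}\label{eq:margin}
|C|-t\ge2.2N\qquad\text{and}\qquad|A|+t\le p-11N.
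\end{equation}
The first inequality follows from $|C|-t\ge0.84|C|-0.72R-1>2.244N$. For the second, suppose first that $s>5N$. As $2|A|\le p-s$, we have
$$p-|A|-t\ge\tfrac12(p+s)-t\ge9.328N+0.34s>11N.$$
If instead $s\le5N$, the failure of \eqref{eq:room} means that $|A|\le s+R\le6.2N$. Then $p-|A|-t\ge(20-6.2-1.472)N>11N$. This proves \eqref{eq:margin}.

Put $e=|(A+z)\setminus A|$ and define sets $A'$, $C'$ as follows.
\begin{itemize}
\item If $e\ge t$, let $C'=C\cap(C-z)$, and let $A'$ consist of $A$ and $t$ elements of $(A+z)\setminus A$.
\item If $e<t$, let $A'=A\cap(A-z)$ and $C'=C\cup(C+z)$.
\end{itemize}
In both cases $A'+C'\subset A+C$, and the sizes of $A'$ and $C'$ lie between $|C|-t$ and $|A|+t$. So $(A',B,C')$ is a trio. In the first case it has deficiency $m$ and $|C'|<|C|$. In the second it has deficiency $m+e-t<m$. By \eqref{eq:margin} and the choice of $(A,B,C)$, it must be covered.

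By Lemma~\ref{lem:rect}(b), both $B+A'$ and $B+C'$ are rectifiable. Since $A\subset A'$ or $C\subset C'$, one of $B+A$ and $B+C$ is rectifiable. All three members have at least $2.2N\ge m+4$ elements, so $(A,B,C)$ is covered by Lemma~\ref{lem:rect}(a). This is a contradiction.
\end{proof}

\subsection{Trios whose smallest member is small}\label{sub:small}

\begin{proof}[Proof of Theorem~\ref{thm:trio}]
Let $(A,B,C)$ be a counterexample of deficiency $m_0$. It is a bad trio. Assume that $C$ is its smallest member and that $0\in C$, and write $|C|=xN$. By Lemma~\ref{lem:large} we have $1\le x<2.2$. Put
$$s=|C|+m_0=(x+1)N-3,\qquad\beta=\tfrac3{22}x(21-x)\ge\tfrac{30}{11}.$$

Since $2s+N<11N$, Lemma~\ref{lem:grow} applies. Let $(X,Y,2C)$ be a double, of deficiency $m_1$. The first bound in part (a) and $N\ge3$ give
\begin{equation}\label{eq:2C}
|2C|\ge\beta N+\tfrac9{22}x-3\ge\beta N-2.6\ge1.86N.
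\end{equation}
Consequently
$$m_1+3=2s+3-|2C|\le(2x+2-\beta)N.$$
The function $2x+2-\beta$ decreases on $[1,2.2]$. It equals $14/11$ at $x=1$ and $1.16$ at $x=1.2$. Also $|X|,|Y|\ge11N-2s\ge4.6N$. Hence $(X,Y,2C)$ is bad.

If $x\ge1.2$, then $m_1+3\le1.16N$ and $|2C|\ge3.24N-2.6\ge2.2N$, contrary to Lemma~\ref{lem:large}. So $x<1.2$.

We now apply Lemma~\ref{lem:grow} to $(X,Y,2C)$, where $2s$ takes the place of $s$. This is allowed because $4s+m_1+3\le(8.8+\frac{14}{11})N<11N$. Let $(X',Y',4C)$ be a double, of deficiency $m_2$. Put $\gamma=2.714-0.22x$, so that $2.45\le\gamma\le2.494$. The second bound in part (a) and \eqref{eq:2C} give
$$|4C|\ge\Bigl(\gamma+\frac{0.66}N\Bigr)|2C|-3\ge\beta\gamma N-2.6\gamma+0.66\cdot1.86-3\ge\beta\gamma N-9.$$
Therefore
$$m_2+3=4s+3-|4C|\le(4x+4-\beta\gamma)N.$$
On $[1,1.2]$ the derivative of $\beta\gamma$ is at least $\frac3{22}\cdot18.6\cdot2.45-0.22\cdot3.24>4$. So the coefficient of $N$ is largest at $x=1$, and
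$$m_2+3\le\bigl(8-\tfrac{30}{11}\cdot2.494\bigr)N<1.2N.$$
Finally $|X'|,|Y'|\ge11N-4s\ge2.2N$ and $|4C|\ge6.8N-9\ge2.2N$. Thus $(X',Y',4C)$ is bad by Lemma~\ref{lem:grow}(c), which contradicts Lemma~\ref{lem:large}.
\end{proof}

\medskip
{\bf Numerical values:} The constant $\frac19$ is limited mainly by the elements of $C$ that are discarded when Freiman's lemma is applied. Any better lower bound for $|2C|$ could be used in the same induction. Conjecture~\ref{conj} itself needs a further idea: when $|C|=m+3$, Lemma~\ref{lem:double} applies to the trio $(S,S,C)$ only if $|S|>2m+3$.

\end{document}
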